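\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title{Brownian and stable graphs: the masses of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose $k$ independent uniform points in a component of the scaling limit of a critical random graph, and split the component into their Voronoi cells. For the Brownian graph, the limit of the critical Erd\H os--R\'enyi graph, we prove that the vector of cell masses is uniform on the simplex, for every $k$ and every surplus. This remains true when the graph is weighted by a vertex model built from any Euclidean Jordan algebra. The theorem of Addario-Berry, Angel, Chapuy, Fusy and Goldschmidt on unicellular maps is a special case. We then obtain the $\alpha$-stable analogues asked for by Goldschmidt, Haas and S\'enizergues. For $\alpha<2$ we (1) determine the law of the masses for every $k$, surplus and surface, and show that it is never uniform; (2) prove that one cell of the stable graph takes all of the mass as the surplus grows; and (3) prove that, as $k$ grows, the largest cells of the stable tree rescale to the jumps of the stable excursion. The main tool is a differential operator which encodes the growth of the cells. In the Brownian case it commutes with an operator of Gaudin type.
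\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

The large components of a critical random graph converge, after rescaling, to random fractal spaces which are trees apart from finitely many cycles. For the Erd\H os--R\'enyi graph the limit is the \emph{Brownian graph} of \cite{ABG12}. For a graph with i.i.d.\ degrees such that $\Pp(D=d)\sim cd^{-2-\alpha}$, where $1<\alpha<2$, it is the \emph{$\alpha$-stable graph} of \cite{CKG}. In both cases, a component with given mass and \emph{surplus} $s$ (the number of independent cycles) is a rescaled copy of a compact metric space $(\cG^s,d)$ carrying a probability measure $\mu$. We treat the Brownian graph as the case $\alpha=2$, and put
\[
\beta=1-1/\alpha .
\]
The space $\cG^0$ is the $\alpha$-stable tree, or the Brownian continuum random tree when $\alpha=2$.

Let $U_1,U_2,\dots$ be independent points with law $\mu$, and let $k\ge2$. Our subject is the \emph{Voronoi vector} $V=(V_1,\dots,V_k)$, where
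\[
V_i=\mu\{x:\ d(x,U_i)<d(x,U_j)\text{ for all } j\le k,\ j\ne i\}.
\]
It records how $k$ infections, spreading at equal speeds from random sources, share out the component.

Addario-Berry, Angel, Chapuy, Fusy and Goldschmidt \cite{AACFG} discovered that in the Brownian tree $V$ has the law $\mathrm{Dir}(1,\dots,1)$, the uniform law on the simplex. They proved the same for the continuum random unicellular map on any closed surface. This map is the Brownian graph biased by its number of one-face embeddings in the surface, and their proof uses the contour of that face. Two questions remain. First, what happens in the Brownian graph itself, which comes with no embedding? Second, what happens when $\alpha<2$? The second question is raised by Goldschmidt, Haas and S\'enizergues \cite[Section 1.4]{GHS}, who expect stable analogues with a non-uniform split. We answer both.

We will use the following finite graphs, which are the marginals of $\cG^s$ (see Section~\ref{sec:marg}). Put $w_2=\alpha-1$ and $w_d=(d-1-\alpha)w_{d-1}$ for $d\ge3$. Consider the connected multigraphs $G$ with surplus $s$, with $n$ labelled leaves and with no vertex of degree 2. Let $\Gamma_{s,n}$ be the random such graph with law
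\begin{equation}\label{eq:law}
\Pp(\Gamma_{s,n}=G)=\frac{1}{Z_{s,n}\,|\Aut(G)|}\prod_{v:\,\deg v\ge3}w_{\deg v-1},
\end{equation}
and give its edges independent $\mathrm{Exp}(1)$ lengths. Automorphisms act on half-edges and fix labelled vertices, so that they include flips of loops and permutations of parallel edges.

\subsection{Main results}

\subsubsection{The Brownian graph}

\begin{theorem}\label{th:brown}
Let $\alpha=2$. For every $s\ge0$ and $k\ge2$, the Voronoi vector of $\cG^s$ has law $\mathrm{Dir}(1,\dots,1)$.
\end{theorem}

\begin{cor}\label{cor:ER}
Fix $j\ge1$, $k\ge 2$ and $c\in\R$. Choose $k$ independent uniform vertices in the $j$th largest component of $G(n,n^{-1}+cn^{-4/3})$. The proportions of the component which lie in their Voronoi cells converge in law to $\mathrm{Dir}(1,\dots,1)$, and are asymptotically independent of its size and surplus. The same limit holds in a uniform connected graph with $n$ labelled vertices and fixed surplus.
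\end{cor}

Theorem~\ref{th:brown} is equivalent to an exact statement about finite graphs. Take a configuration model with degrees 1 and 3, conditioned to be connected, and run first-passage percolation with exponential weights from $k$ of its $n$ leaves. Then the numbers of other leaves captured by the $k$ sources are uniform over all $k$-tuples of non-negative integers with sum $n-k$.

We prove Theorem~\ref{th:brown} together with a family of weighted versions. A \emph{Euclidean Jordan algebra} is a finite-dimensional real commutative algebra $J$, not necessarily associative, with a unit $e$ and a scalar product, such that
\[
x^2(xy)=x(x^2y)\qquad\text{and}\qquad \ip{xy}{z}=\ip{x}{yz}.
\]
Let $T_d$ be the symmetric $d$-linear form with $T_d(y,\dots,y)=\ip{y^d}{e}$. Given a finite multigraph $G$, place $T_{\deg v}$ at each vertex $v$ and contract along the edges using the scalar product. The result is a number $W_J(G)$. It is unchanged when an edge is subdivided or a leaf is attached (see Section~\ref{sec:jordan}), so $W_J(\cG^s)$ is well defined. For $J=\R$ it equals 1.

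\begin{theorem}\label{th:jordan}
Let $\alpha=2$, let $J$ be a Euclidean Jordan algebra and let $D\sim\mathrm{Dir}(1,\dots,1)$. For all $s\ge0$, $k\ge2$ and bounded measurable $\varphi$,
\[
\E[W_J(\cG^s)\,\varphi(V)]=\E[W_J(\cG^s)]\ \E[\varphi(D)].
\]
\end{theorem}

For example, take $J=\R\oplus\R^q$ with product $(a,x)(b,y)=(ab+x\cdot y,\ ay+bx)$ and the standard scalar product. On a graph with degrees at most 3, $W_J$ is the sum of $q^{\#\text{cycles}}$ over all families of disjoint cycles. So uniformity survives coupling to the loop $O(q)$ model with edge-weight 1.

Matrix algebras lead to maps. Give each vertex of a connected multigraph $G$ a uniform cyclic order of its half-edges, and twist each edge with probability $1/2$, all independently. This defines a map on a closed surface. Let $p_S(G)$ be the probability that the surface is $S$. Again $p_S(\cG^s)$ is well defined. When its mean is positive, we write $\cG^{s,S}$ for $\cG^s$ biased by $p_S$. This is the $\alpha$-stable continuum map on $S$ with $\chi(S)+s-1$ faces. With one face and $\alpha=2$, it is the space studied in \cite{AACFG}.

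\begin{cor}\label{cor:maps}
For $\alpha=2$, the Voronoi vector of every $\cG^{s,S}$ has law $\mathrm{Dir}(1,\dots,1)$.
\end{cor}

\subsubsection{The stable graph}

Let fluids of colours $1,\dots,k$ spread at unit speed from the leaves of $\Gamma_{s,k}$. Each point $x$ keeps the colour $\col(x)$ which reaches it first. A \emph{front} is a moving boundary point of the covered region. The set of fronts changes at the $|E|$ times when an edge becomes fully covered, where $E$ is the edge set. At such a time, either two fronts meet, or a front reaches a vertex of degree $d$ and is replaced by $d-1$ new ones. Let $n_{j,i}$ be the number of fronts of colour $i$ just before the $j$th of these times. Put
\[
\gamma_{s,k}=s+k-1+(s-1)/\alpha .
\]

\begin{theorem}\label{th:exact}
For $\alpha\in(1,2]$, $s\ge0$, $k\ge2$ and $\lambda\in(0,\infty)^k$,
\begin{equation}\label{eq:exact}
\E\big[(\lambda\cdot V)^{-\gamma_{s,k}}\big]
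=\E\Bigg[\prod_{v:\,\deg v\ge3}\lambda_{\col(v)}^{-(\deg v-1-\alpha)/\alpha}\ \prod_{j=1}^{|E|}\frac{\sum_i n_{j,i}}{\sum_i n_{j,i}\lambda_i^{\beta}}\Bigg].
\end{equation}
This determines the law of $V$. The same formula holds for $\cG^{s,S}$, with $\Gamma_{s,k}$ biased by $p_S$.
\end{theorem}

The right-hand side is an explicit finite sum: the graph has law \eqref{eq:law}, and the next edge to be covered is always that of a uniformly chosen front. Remark~\ref{rem:rec} gives a recursion which computes it without listing graphs. For the stable tree and $k=2$ we obtain
\begin{equation}\label{eq:two}
\E\big[(\lambda_1V_1+\lambda_2V_2)^{-\beta}\big]=\frac{2}{\lambda_1^\beta+\lambda_2^\beta}.
\end{equation}
By \cite{BPY}, this says that $V_1$ is distributed as the time spent positive by a symmetric Bessel bridge of dimension $2/\alpha$. For $k=3$ we obtain
\[
\E\big[(\lambda\cdot V)^{-1-\beta}\big]=\frac{4}{\lambda_1^\beta+\lambda_2^\beta+\lambda_3^\beta}\sum_{i=1}^3\frac{\lambda_i^{1-2/\alpha}}{\prod_{j\ne i}(\lambda_i^\beta+\lambda_j^\beta)} .
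\]

\begin{cor}\label{cor:small}
In every $\cG^s$ and $\cG^{s,S}$, and for every $k\ge2$, the ratio $\Pp(V_1\le\varepsilon)/\varepsilon^{2\beta}$ stays between two positive constants as $\varepsilon\to0$. In particular, $V$ is uniform if and only if $\alpha=2$.
\end{cor}

In the Brownian case the surplus has no effect on the law of $V$. In the stable case its effect is as strong as it could be.

\begin{theorem}\label{th:winner}
Let $\alpha<2$ and fix $k\ge2$. In $\cG^s$, we have $\max_iV_i\to1$ in probability as $s\to\infty$.
\end{theorem}

Finally, let $k$ grow. When $\alpha=2$, Theorem~\ref{th:brown} shows that the largest cell has mass of order $(\log k)/k$. When $\alpha<2$ the largest cells are much larger, and to first order their masses are determined by the space. Let $N_1>N_2>\cdots$ be the jumps of the normalised excursion coding the stable tree, for the L\'evy process with Laplace exponent $\lambda^\alpha$. They are the local times of the branch-points.

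\begin{theorem}\label{th:many}
Let $\alpha<2$ and $s=0$. Let $V_{(1)}\ge V_{(2)}\ge\cdots$ be the ranked masses of the $k$ cells, followed by zeros. Then
\[
\E\Big[\sum_{j\ge1}\big(k^\beta V_{(j)}-N_j\big)^2\Big]\underset{k\to\infty}{\longrightarrow}0 .
\]
\end{theorem}

\subsection{Related work}

The closest earlier work is \cite{AACFG}, which proves the one-face case of Corollary~\ref{cor:maps} bijectively. The cases $s\le2$ of Theorem~\ref{th:brown} can be deduced from it, using the sphere, the projective plane, the torus and the Klein bottle. We know of no earlier proof for general $s$. The idea of exploring a finite skeleton simultaneously from its marked leaves also appears there. That paper was prompted by Chapuy's conjecture \cite{Chapuy} that the Voronoi vectors of Brownian surfaces are uniform; see also \cite{Guitter,Sun}. We do not consider Brownian surfaces here. Our description of the marginals of $\cG^s$ is taken from \cite{GHS} and \cite{ABG10}.

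With a single colour, the operator $L$ of Section~\ref{sec:op} is the generator of the stochastic quantisation of Parisi and Wu \cite{PW}. The identification of stochastic time with distance is familiar in two-dimensional quantum gravity; see \cite{ALWZ}. We use one copy of this dynamics for each colour, all driven by the same noise. The commuting operator of Section~\ref{sec:brown} is, for $J=\R$, a Gaudin Hamiltonian \cite{Gaudin} for $\mathfrak{sl}_2$ with added lower-order terms. Our proofs use no results from either theory.

Competing first-passage percolation has been studied on large supercritical configuration models. At equal speeds the types coexist when the degrees have finite variance \cite{ADMP,ADJ}, and there is a single winner for power laws with infinite variance \cite{DH}. There is also a single winner in random split trees \cite{DHM}. In Theorem~\ref{th:winner} the underlying degrees have finite variance, and the winner is produced by a condensation caused by conditioning on the surplus.

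\subsection{Perspectives}

We leave two questions open. The first is whether Theorem~\ref{th:jordan} has a converse: if a commutative unital algebra with an associative scalar product gives uniform cells for all $s$ and $k$, must it be a Jordan algebra? The second is whether the Brownian split is the most even one possible. More precisely, does $\E[\sum_iV_i^2]\ge2/(k+1)$ hold in every scaling limit of critical configuration models?

\subsection{Organisation of the paper}

Section~\ref{sec:marg} expresses the moments of $V$ in terms of finite graphs. Section~\ref{sec:op} shows that their generating series is the unique invariant functional of a differential operator. Section~\ref{sec:brown} treats the Brownian case and Section~\ref{sec:stable} the stable case. The appendix, Section~\ref{sec:app}, collects standard facts about Jordan algebras, configuration models and stable trees.

\section{Reduction to finite graphs}\label{sec:marg}

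Let $\cG^s_n$ be the subspace of $\cG^s$ made up of its cycles, the points $U_1,\dots,U_n$ and all simple paths between them. The rest of $\cG^s$ consists of pendant trees, so distances in $\cG^s_n$ agree with those in $\cG^s$. We use the following result: see \cite[Theorems 1.3 and 1.5, Proposition 1.7]{GHS} for $\alpha<2$, and \cite{ABG10} and \cite[Section 1.3]{GHS} for $\alpha=2$.

\begin{theorem}\label{th:GHS}
\emph{(i)} For $n\ge2$, the leaf-labelled metric graphs $\cG^s_n$ and $\Gamma_{s,n}$ have the same law once each is scaled to have total length 1.

\emph{(ii)} Let $n\ge2$, or $n\ge0$ if $s\ge2$. Give weight $\alpha-1$ to each edge of $\Gamma_{s,n}$ and weight $\deg v-1-\alpha$ to each vertex $v$ which is not a leaf. The total weight is $\alpha\gamma_{s,n}$. Choose an edge or vertex proportionally to weight, and attach a new leaf to the vertex or to the middle of the edge. The resulting multigraph has the law of $\Gamma_{s,n+1}$.
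\end{theorem}

The step in (ii) is Marchal's algorithm. In \cite{GHS} one of the leaves is the root of $\cG^s$. Since the law of $\Gamma_{s,n+1}$ is invariant under relabelling of the leaves, the root may be exchanged with a uniform point, which gives (i) as stated. For $\alpha=2$, the edge-lengths have joint density proportional to $\ell e^{-\ell^2/2}$, where $\ell$ is their sum, since each step of the line-breaking construction of \cite{ABG10} preserves this form.

A step of Marchal's algorithm multiplies the product in \eqref{eq:law} by the weight of the chosen edge or vertex, and deleting the last leaf reverses the step. Hence
\begin{equation}\label{eq:Z}
Z_{s,n+1}=\alpha\gamma_{s,n}Z_{s,n}.
\end{equation}

\begin{lem}\label{lem:mom}
Almost surely $\sum_iV_i=1$. Put $\lambda_i=1-\alpha z_i$, and give each leaf of $\Gamma_{s,k+m}$ the colour of the nearest of the leaves $1,\dots,k$. Then, as power series in $z$,
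\begin{equation}\label{eq:mom}
\sum_{m\ge0}\frac{Z_{s,k+m}}{m!}\,\E\Big[W_J(\Gamma_{s,k+m})\prod_{j=k+1}^{k+m}z_{\col(j)}\Big]
=Z_{s,k}\,\E\big[W_J(\cG^s)(\lambda\cdot V)^{-\gamma_{s,k}}\big].
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{th:GHS}(i), the distances from $U_{k+1}$ to $U_1,\dots,U_k$ are almost surely distinct. So ties have no mass. Given the space and $U_1,\dots,U_k$, the colours of the later points are i.i.d.\ with law $V$. Colours are unaffected by scaling, so the expectation on the left of \eqref{eq:mom} equals $\E[W_J(\cG^s)(z\cdot V)^m]$. By \eqref{eq:Z}, $Z_{s,k+m}=Z_{s,k}\,\alpha^m\gamma(\gamma+1)\cdots(\gamma+m-1)$, where $\gamma=\gamma_{s,k}$. Now sum the binomial series, noting that $1-\alpha z\cdot V=\lambda\cdot V$.
\end{proof}

The next lemma allows us to pass from Jordan algebras to surfaces.

\begin{lem}\label{lem:surf}
Fix $s$ and $S$. On connected multigraphs with surplus $s$, the function $p_S$ is a finite linear combination of functions $W_J$.
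\end{lem}

\begin{proof}
This is the usual expansion of matrix integrals. Let $J$ consist of the real symmetric, or the complex Hermitian, $q\times q$ matrices, with product $(xy+yx)/2$ and scalar product $\mathrm{Tr}(xy)$. Then $T_d$ is the trace of the matrix product, averaged over cyclic orders. For an orthonormal basis $(b_a)$, the sum $\sum_a(b_a)_{ij}(b_a)_{lm}$ equals $(\delta_{im}\delta_{jl}+\delta_{il}\delta_{jm})/2$ in the first case and $\delta_{im}\delta_{jl}$ in the second. Hence $W_J(G)$ is the mean of $q^{\#\text{faces}}$, with random twists in the first case and no twists in the second. Call these polynomials $A_G(q)$ and $B_G(q)$. They have degree at most $s+1$, so their coefficients are fixed linear combinations of their values at $q=1,\dots,s+2$.

With random twists the surface is orientable with probability $2^{-s}$. On that event the twists can be removed by reversing the cyclic orders at some vertices, and this preserves the law of the orders. So $p_S(G)$ is the coefficient of $q^{\chi(S)+s-1}$ in $2^{-s}B_G$ if $S$ is orientable, and in $A_G-2^{-s}B_G$ otherwise.
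\end{proof}

\section{An operator for the growth of the cells}\label{sec:op}

\subsection{The operator}

Fix a Euclidean Jordan algebra $J$ and a finite set of colours. Let $R$ be the ring of real formal power series in $\hbar$ and in one variable $z_i$ for each colour. Let $\cF$ be the ring of formal power series over $R$ in the coordinates of vectors $y_i\in J$, again one for each colour. We give degree 2 to $\hbar$ and degree 1 to all the other variables. Write $\nabla_i$ for the gradient in $y_i$, and $\nabla=\sum_i\nabla_i$.

Take elements $a_i\in R$ with constant term 1, and elements $c_{i,d}\in R$ for $d=0,2,3,\dots$, where $c_{i,0}$ has constant term 0. With the convention $y^0=e$, define
\begin{equation}\label{eq:L}
b_i(y)=-a_iy+\sum_{d\ne1}c_{i,d}\frac{y^d}{d!},\qquad
L=\sum_i\ip{b_i(y_i)}{\nabla_i}+\hbar\ip{\nabla}{\nabla}.
\end{equation}
Coefficients always stand to the left of derivatives. One may think of $L$ as the generator of diffusions with drifts $b_i$ and a common noise, but we only use its action on $\cF$.

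\begin{lem}\label{lem:unique}
Every $F\in\cF$ can be written as $r+LH$, where $r\in R$ and $H\in\cF$ involves only those $y_i$ which appear in $F$. Hence an $R$-linear functional which vanishes at $1$ and on the image of $L$ is zero.
\end{lem}

\begin{proof}
Let $F$ be a monomial of total degree $m$ and of degree $n\ge1$ in the $y_i$. Each term of $LF+nF$ either has total degree more than $m$, or has total degree $m$ and degree less than $n$ in the $y_i$. By induction on $n$, every homogeneous element of degree $m$ equals $r+LH$ up to terms of higher degree, with $r$ and $H$ homogeneous of degree $m$. Apply this to the successive remainders, and sum.
\end{proof}

\subsection{Its invariant functional}

An \emph{$n$-diagram} is a finite multigraph, up to isomorphism, with $n$ labelled vertices of degree 1 called \emph{sources}. Its other vertices are unlabelled, none has degree 2, and every component contains a source. Write $I(G)$ for the set of vertices which are not sources, and put $g(G)=|E(G)|-|I(G)|\ge0$.

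Let $F=\prod_{r=1}^n\ip{v_r}{y_{i_r}}$, where $v_r\in J$ and the colours $i_r$ need not be distinct. For an $n$-diagram $G$, define $W_J(G;v)$ in the same way as $W_J(G)$, but with the form $\ip{v_r}{\cdot}$ at source $r$. Give the edges independent $\mathrm{Exp}(1)$ lengths, and let fluid of colour $i_r$ spread from source $r$. Let $\ell_i$ be the total length which receives colour $i$. Set
\begin{equation}\label{eq:av}
\av F=\sum_{G}\frac{\hbar^{g(G)}\,W_J(G;v)}{|\Aut(G)|}\ \E\Big[e^{-\sum_i(a_i-1)\ell_i}\prod_{u\in I(G)}c_{\col(u),\,\deg u-1}\Big].
\end{equation}
The sum is over $n$-diagrams, and the expectation is taken coefficient by coefficient.

\begin{prop}\label{prop:inv}
Formula \eqref{eq:av} defines an $R$-linear map $\cF\to R$. It is the unique such map with $\av1=1$ and $\av{LF}=0$ for all $F$.
\end{prop}

\begin{proof}
If $I(G)$ contains $m$ leaves, then counting half-edges gives
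\[
2g(G)+m=n+\sum_{u:\,\deg u\ge3}(\deg u-2).
\]
The term of $G$ in \eqref{eq:av} has degree at least $2g(G)+m$. So finitely many diagrams contribute to each degree, and $\av F$ has no terms of degree less than $n$. The sum is multilinear in the $v_r$ and symmetric in the pairs $(i_r,v_r)$. It therefore defines an $R$-linear map on polynomials, which extends by continuity to $\cF$. The empty diagram gives $\av1=1$.

To prove invariance, we decompose at the first time $\tau$ when an edge is fully covered. An edge with one front is completed at rate 1, and an edge with two fronts at rate 2. So we may say that each of the $n$ fronts rings at rate 1. The first to ring is uniform and independent of $\tau$. The interval $[0,\tau]$ contributes the factor
\[
\E\big[e^{-\tau\sum_r(a_{i_r}-1)}\big]=\frac{n}{\sum_ra_{i_r}} .
\]
At time $\tau$ the uncovered parts of the edges again have independent $\mathrm{Exp}(1)$ lengths. They form a diagram whose sources are the current fronts. Suppose that front $r$ rings. There are two cases.
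\begin{enumerate}
\item[(a)] Its edge leads to another source $r'$. The new diagram is obtained by deleting this component, whose weight is $\hbar\ip{v_r}{v_{r'}}$. The sum over ordered pairs $(r,r')$ and over diagrams is $\av{\hbar\ip\nabla\nabla F}$.
\item[(b)] Its edge leads to a vertex $u\in I(G)$ of degree $d+1$, which receives the factor $c_{i_r,d}$. The other $d$ half-edges at $u$ become sources of colour $i_r$, and $g$ is unchanged. Diagrams of this kind, together with an ordering of these half-edges, correspond exactly to $(n-1+d)$-diagrams, with the same automorphisms. Forgetting the ordering gives a factor $1/d!$. The form $T_{d+1}(v_r,\cdot,\dots,\cdot)$ left at the new sources corresponds to the polynomial $\ip{v_r}{y_{i_r}^d}$, by \eqref{eq:T}. So the contribution is
\[
\frac{c_{i_r,d}}{d!}\Big\langle\ip{v_r}{y_{i_r}^d}\prod_{r'\neq r}\ip{v_{r'}}{y_{i_{r'}}}\Big\rangle .
\]
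\end{enumerate}
Thus $(\sum_ra_{i_r})\av F$ is the sum of the contributions (a) and (b) over all $r$ and $d$. This is the identity $\av{LF}=0$. Uniqueness follows from Lemma~\ref{lem:unique}.
\end{proof}

Put $t_i=\ip{y_i}{e}$. The \emph{cumulant} $\kappa(t_1,\dots,t_k)$ is the coefficient of $\theta_1\cdots\theta_k$ in $\log\av{\exp\sum_i\theta_it_i}$. The summand in \eqref{eq:av} factorises over the components of $G$. So the cumulant is given by \eqref{eq:av} for $F=t_1\cdots t_k$, with the sum restricted to connected diagrams. A connected $k$-diagram with surplus $s$ has $g=s+k-1$.

From now on we take
\begin{equation}\label{eq:choice}
a_i=1,\qquad c_{i,0}=z_i,\qquad c_{i,d}=w_d\quad(d\ge2).
\end{equation}
Labelling the $m$ leaves in $I(G)$ costs a factor $1/m!$. Lemma~\ref{lem:mom} therefore gives, for $k\ge2$,
\begin{equation}\label{eq:key}
\kappa(t_1,\dots,t_k)=\sum_{s\ge0}\hbar^{s+k-1}Z_{s,k}\,\E\big[W_J(\cG^s)(\lambda\cdot V)^{-\gamma_{s,k}}\big],\qquad\lambda_i=1-\alpha z_i .
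\end{equation}

\section{The Brownian graph}\label{sec:brown}

In this section $\alpha=2$, so that $b_i(y)=z_ie-y+y^2/2$. We use the colours $0,1,\dots,k$, where $k\geq1$, and find the effect of adding colour $0$ to the others. For $1\le j\le k$, put
\[
\delta_j=z_0-z_j,\qquad u_j=y_0-y_j,\qquad\sigma_j=(y_0+y_j)/2 .
\]
Since $R$ is an integral domain, we may divide by the $\delta_j$ and extend $\av\cdot$ linearly.

Let $M(x)$ be the operator of multiplication by $x$ in $J$, which is self-adjoint. Write $B_i=\ip{b_i(y_i)}{\nabla_i}$, and let $A_i=M(y_i)-\mathrm{Id}$ be the derivative of $b_i$ at $y_i$. Then
\begin{equation}\label{eq:basic}
[B_i,\nabla_i]=-A_i\nabla_i,\qquad (B_0+B_j)u_j=\delta_je-u_j+\sigma_ju_j .
\end{equation}
Note also that $\nabla$ annihilates every function of $u_j$.

\subsection{A commuting operator}

Let $P(u)=2M(u)^2-M(u^2)$. For $J=\R$ this is simply $u^2$. Define
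\[
\Omega_j=\ip{P(u_j)\nabla_0}{\nabla_j},\qquad
\cH=B_0+\hbar\ip{\nabla}{\nabla_0}-\frac\hbar2\sum_{j=1}^k\frac{\Omega_j}{\delta_j}.
\]

\begin{prop}\label{prop:gaudin}
We have $[L,\cH]=0$. Consequently $\av{\cH F}=0$ for all $F\in\cF$.
\end{prop}

\begin{proof}
The $B_i$ commute with one another. The operator $\ip\nabla\nabla$ commutes with $\ip\nabla{\nabla_0}$ and with each $\Omega_j$. Put $C_j=\ip{\nabla_0}{\nabla_j}$ for $0\le j\le k$. Then $\ip{\nabla}{\nabla_0}=C_0+\sum_{j\ge1}C_j$, while $\ip\nabla\nabla$ equals $C_0+2\sum_{j\ge1}C_j$ plus terms without $\nabla_0$. Hence
\[
\big[\ip\nabla\nabla,B_0\big]+\Big[\sum_iB_i,\ip\nabla{\nabla_0}\Big]=\sum_{j\ge1}[B_j-B_0,C_j],
\]
and so
\begin{equation}\label{eq:comm}
[L,\cH]=\hbar\sum_{j=1}^k\Big([B_j-B_0,C_j]-\frac1{2\delta_j}[B_0+B_j,\Omega_j]\Big).
\end{equation}
Fix $j$, drop it from $u_j,\sigma_j,\delta_j$, and write $P=P(u)$. By \eqref{eq:basic},
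\begin{align*}
[B_j-B_0,C_j]&=\ip{(A_0-A_j)\nabla_0}{\nabla_j}=\ip{M(u)\nabla_0}{\nabla_j},\\
[B_0+B_j,\Omega_j]&=\ip{(\dot P-PA_0-A_jP)\nabla_0}{\nabla_j},
\end{align*}
where $\dot P$ is the derivative of $P$ at $u$ in the direction $\delta e-u+\sigma u$. The identities \eqref{eq:P} give
\[
\dot P=2\delta M(u)-2P+PM(\sigma)+M(\sigma)P .
\]
On the other hand, $y_0=\sigma+u/2$, $y_j=\sigma-u/2$, and $P$ commutes with $M(u)$. Hence
\[
PA_0+A_jP=-2P+PM(\sigma)+M(\sigma)P .
\]
So $[B_0+B_j,\Omega_j]=2\delta\ip{M(u)\nabla_0}{\nabla_j}$, and each term of \eqref{eq:comm} vanishes.

The functional $F\mapsto\av{\cH F}$ vanishes at 1. It also vanishes on the image of $L$, because $\av{\cH LH}=\av{L\cH H}=0$. By Lemma~\ref{lem:unique}, it is zero.
\end{proof}

\subsection{Adding a colour}

\begin{prop}\label{prop:ibp}
Let $\mathcal D=\sum_{j=1}^k\ip{u_j}{\nabla_j}/\delta_j$. If $F\in\cF$ does not involve $y_0$, then
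\[
\av{t_0F}-\av{t_0}\av F=\hbar\av{\mathcal DF}.
\]
\end{prop}

\begin{proof}
Let $H\in\cF$ not involve $y_0$. Put $\partial H=\ip{e}{\nabla H}$ and $QH=\sum_j\ip{u_j^2}{\nabla_jH}/\delta_j$. The product rule gives
\[
L(t_0H)-t_0LH=\ip{b_0(y_0)}{e}H+2\hbar\,\partial H .
\]
By \eqref{eq:basic}, $(B_0+B_j)u_j-A_ju_j=\delta_je+u_j^2/2$. Since $\ip\nabla\nabla$ commutes with $\mathcal D$, it follows that
\[
[L,\mathcal D]H=\partial H+\tfrac12QH .
\]
Finally, $\nabla_0(t_0H)=He$ and $P(u)e=u^2$, so
\[
\cH(t_0H)=\ip{b_0(y_0)}{e}H+\hbar\,\partial H-\tfrac\hbar2QH .
\]
Let $\cA=t_0-\hbar\mathcal D$. The three displays show that $L\cA H-\cA LH=\cH(t_0H)$. Propositions~\ref{prop:inv} and~\ref{prop:gaudin} then give $\av{\cA LH}=0$.

By Lemma~\ref{lem:unique}, $F=r+LH$ for some such $H$, and necessarily $r=\av F$. Hence $\av{\cA F}=\av{\cA r}=\av{t_0}\av F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:brown} and~\ref{th:jordan}]
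Apply Proposition~\ref{prop:ibp} to $F=\exp\sum_{j=1}^k\theta_jt_j$, viewed as a formal series in $\theta$, and divide by $\av F$. We obtain
\[
\frac{\av{t_0F}}{\av F}-\av{t_0}=\hbar\sum_{j=1}^k\frac{\theta_j}{z_0-z_j}\Big(\frac{\av{t_0F}}{\av F}-\frac{\av{t_jF}}{\av F}\Big).
\]
The coefficient of $\theta_1\cdots\theta_k$ reads
\begin{equation}\label{eq:dd}
\kappa(t_0,\dots,t_k)=\hbar\sum_{j=1}^k\frac{\kappa(t_1,\dots,t_{j-1},t_0,t_{j+1},\dots,t_k)-\kappa(t_1,\dots,t_k)}{z_0-z_j}.
\end{equation}
By \eqref{eq:av}, $\av{t_i}=\phi(z_i)$ for a single power series $\phi$ with coefficients in $\R[[\hbar]]$. So \eqref{eq:dd} and induction on $k$ give
\[
\kappa(t_1,\dots,t_k)=(k-1)!\,\hbar^{k-1}\phi[z_1,\dots,z_k],
\]
where the brackets denote the divided difference.

The divided difference of $z^{m+k-1}$ is $h_m(z)$, the sum of all monomials of degree $m$ in $z_1,\dots,z_k$. Compare terms of degree $m$ with \eqref{eq:key}, recalling that $\gamma_{s,k}>0$. We see that $\E[W_J(\cG^s)(z\cdot V)^m]$ is a multiple of $h_m(z)$. Setting $z=(1,\dots,1)$ identifies the multiple:
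\[
\E[W_J(\cG^s)(z\cdot V)^m]=\E[W_J(\cG^s)]\binom{m+k-1}{m}^{-1}h_m(z)=\E[W_J(\cG^s)]\,\E[(z\cdot D)^m].
\]
A finite signed measure on the simplex is determined by its moments. This proves Theorem~\ref{th:jordan}, and Theorem~\ref{th:brown} is the case $J=\R$.
\end{proof}

Corollary~\ref{cor:maps} follows by Lemma~\ref{lem:surf}.

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
The uniform connected graph with $n$ vertices and surplus $s$, with distances divided by $\sqrt n$, converges in law to $\cG^s$ for the Gromov--Hausdorff--Prokhorov topology \cite{ABG12,ABGM}. Hence the distances between $k+m$ uniform vertices converge jointly in law. There are no ties in the limit, so the probability that the last $m$ vertices lie in prescribed cells converges. These probabilities are the mixed moments of the cell proportions, which proves the last assertion.

Given its size and surplus, a component of $G(n,p)$ is a uniform connected graph. In the critical window the size tends to infinity in probability and the surplus is tight \cite{Aldous}. The limit law does not depend on $s$, and the other assertions follow.
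\end{proof}

\section{The stable graph}\label{sec:stable}

We will use the generating function
\begin{equation}\label{eq:f}
f(y)=\sum_{d\ge2}w_d\frac{y^d}{d!}=\frac{(1-y)^\alpha-1+\alpha y}{\alpha}.
\end{equation}

\subsection{The law of the Voronoi vector}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By \eqref{eq:choice} and \eqref{eq:f}, $b_i(y)=((e-y)^\alpha-\lambda_ie)/\alpha$, where $\lambda_i=1-\alpha z_i$. Substitute $y_i=(1-\lambda_i^{1/\alpha})e+\eta_i$. This is an automorphism of $\cF$, since $1-\lambda_i^{1/\alpha}$ has no constant term. In the new variables the drift is
\[
\frac{(\lambda_i^{1/\alpha}e-\eta_i)^\alpha-\lambda_ie}{\alpha}=-\lambda_i^\beta\eta_i+\sum_{d\ge2}w_d\lambda_i^{1-d/\alpha}\frac{\eta_i^d}{d!}.
\]
So $L$ again has the form \eqref{eq:L}, now with
\[
a_i=\lambda_i^\beta,\qquad c_{i,0}=0,\qquad c_{i,d}=w_d\lambda_i^{1-d/\alpha}.
\]
By the uniqueness in Proposition~\ref{prop:inv}, these parameters give a second expansion \eqref{eq:av} of the same functional. Cumulants of order at least 2 are unchanged by the shift. Since now $c_{i,0}=0$, only diagrams whose leaves are all sources contribute. The coefficient of $\hbar^{s+k-1}$ in \eqref{eq:key} therefore gives
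\[
\E\big[W_J(\cG^s)(\lambda\cdot V)^{-\gamma_{s,k}}\big]
=\E\Big[W_J(\Gamma_{s,k})\,e^{-\sum_i(\lambda_i^\beta-1)\ell_i}\prod_{v:\,\deg v\ge3}\lambda_{\col(v)}^{-(\deg v-1-\alpha)/\alpha}\Big].
\]
Condition on the graph and on the order in which the fronts ring. The waiting times $\tau_j$ are then independent exponential variables with rates $\sum_in_{j,i}$, and $\ell_i=\sum_jn_{j,i}\tau_j$. Integrating them out gives the second product in \eqref{eq:exact}.

Both sides of \eqref{eq:exact} are analytic on $(0,\infty)^k$, and we have shown that they have the same Taylor series at $(1,\dots,1)$. So they are equal. This series contains all the moments of $V$. The formula for $\cG^{s,S}$ follows from Lemma~\ref{lem:surf}.
\end{proof}

\begin{rem}\label{rem:rec}
Take $J=\R$ and put $m_n=\av{\prod_i\eta_i^{n_i}}$. Writing $\epsilon_i$ for the unit vectors, invariance reads
\[
\Big(\sum_in_i\lambda_i^\beta\Big)m_n=\sum_in_i\sum_{d\ge2}\frac{w_d}{d!}\lambda_i^{1-d/\alpha}m_{n+(d-1)\epsilon_i}+\hbar\sum_{i,j}n_i(n_j-\mathbf 1_{i=j})\,m_{n-\epsilon_i-\epsilon_j}.
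\]
We have $m_0=1$, and the coefficient of $\hbar^g$ in $m_n$ vanishes when $\sum_in_i>2g$. So each coefficient is found in finitely many steps, by increasing $g$ and decreasing $\sum_in_i$. The transform \eqref{eq:exact} is then read off from \eqref{eq:key}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Suppose first that $(s,k)\ne(0,2)$, so that $\gamma:=\gamma_{s,k}>2\beta$. Take $\lambda=(1+t,1,\dots,1)$ in \eqref{eq:exact} and let $t\to\infty$. Each of the finitely many terms is asymptotic to a positive multiple of $t^{-\beta\nu-\rho}$. Here $\nu$ is the number of $j$ with $n_{j,1}\ge1$, and $\rho\ge0$ comes from the vertices of colour 1.

No edge joins two leaves, so colour 1 still has a front after the first edge is covered. Thus $\nu\ge2$. With positive probability, also after biasing by $p_S$, leaves 1 and 2 have a common neighbour, the edge of leaf 2 is covered first, and that of leaf 1 second. On this event $\nu=2$ and $\rho=0$. So the law $\varpi$ of $V_1$ satisfies
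\begin{equation}\label{eq:taub}
\int(1+tx)^{-\gamma}\varpi(dx)\sim Ct^{-2\beta}\quad\text{for some }C>0.
\end{equation}
If $(s,k)=(0,2)$, differentiate \eqref{eq:two} in $\lambda_2$. This gives \eqref{eq:taub} with $\gamma=1+\beta>2\beta$ and $\varpi(dx)=(1-x)\Pp(V_1\in dx)$.

In both cases, taking $t=1/\varepsilon$ shows that $\varpi[0,\varepsilon]\le C'\varepsilon^{2\beta}$ for all $\varepsilon>0$. By a dyadic decomposition, the range $x>A/t$ then contributes at most $C''A^{2\beta-\gamma}t^{-2\beta}$ to \eqref{eq:taub}. For a large fixed $A$, it follows that $\varpi[0,A/t]\ge Ct^{-2\beta}/2$ for all large $t$.

The uniform law has exponent 1, and $2\beta=1$ only when $\alpha=2$. Together with Theorem~\ref{th:brown} and Corollary~\ref{cor:maps}, this proves the last assertion.
\end{proof}

\subsection{Large surplus}

We show that the kernel $\Gamma_{s,0}$ has a vertex of degree of order $s$ whose removal leaves only small pieces. The first colour to reach this vertex wins.

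\begin{proof}[Proof of Theorem~\ref{th:winner}]
Put $r=s-1$.

\emph{$\bullet$ The kernel as a configuration model.} By \eqref{eq:f},
\[
p:=\sum_{d\ge3}\frac{w_{d-1}}{d!}=\int_0^1f=\frac{\alpha-1}{2(\alpha+1)},\qquad f(1)=\beta,\qquad f'(1)=1 .
\]
Let $\xi_1,\xi_2,\dots$ be i.i.d., with $\Pp(\xi_1=d-2)=w_{d-1}/(p\,d!)$ for $d\ge3$. Then $\E\xi_1=\beta/p-2=2/\alpha$, and $\Pp(\xi_1=j)\sim cj^{-2-\alpha}$.

A kernel with $v$ vertices has $r+v$ edges. The number of matchings of its half-edges is $(2r+2v-1)!!=2^{r+v}\Gamma(r+v+\frac12)/\sqrt\pi$. Weighting multigraphs by $1/|\Aut|$ amounts to counting matchings on labelled vertices and dividing by $v!\prod_id_i!$, where the $d_i$ are the degrees. So let $K$ be independent of the $\xi_i$, with
\[
\Pp(K=v)\propto\Gamma(r+v+\tfrac12)\,(2p)^v/v!.
\]
Then $\Gamma_{s,0}$ is the configuration model with degrees $(\xi_i+2)_{i\le K}$, conditioned on $\xi_1+\dots+\xi_K=2r$ and on being connected. By Lemma~\ref{lem:conn} we may drop the second condition.

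\emph{$\bullet$ Condensation.} The variable $K$ is negative binomial with mean $(r+\frac12)(\alpha-1)/2$. So the probability that $|K/r-(\alpha-1)/2|>\varepsilon$ is exponentially small in $r$. Without conditioning, $(\xi_2+\dots+\xi_K)/r\to\beta<2$ in probability. By prescribing $\xi_1$, we get $\Pp(\xi_1+\dots+\xi_K=2r)\ge c'r^{-2-\alpha}$. Hence $K/r\to(\alpha-1)/2$ in probability under the conditioning as well.

By Theorem~\ref{th:cond}, a vertex $v_*$ of maximal degree satisfies $\deg(v_*)/r\to2-\beta=(\alpha+1)/\alpha$. Moreover, for each $d\ge3$, the number of half-edges at vertices of degree $d$, divided by $r$, tends to $(\alpha+1)w_{d-1}/(d-1)!$. The total number of half-edges is $2(r+K)\sim(\alpha+1)r$. All of these limits hold in probability.

\emph{$\bullet$ Removing $v_*$.} Replace $v_*$ by $\deg(v_*)$ vertices of degree 1. The result is again a configuration model. The number of other half-edges at the vertex of a uniform half-edge converges in law to the distribution with mass $1/\alpha$ at 0 and mass $w_j/j!$ at $j\ge2$. This has total mass $1/\alpha+f(1)=1$ and mean $f'(1)=1$.

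Reveal the matching one pair at a time, starting from a uniform half-edge. Over any fixed number of steps, this converges in law to the exploration of two independent Galton--Watson trees with this offspring distribution, joined by an edge. These trees are critical, hence finite. So the component of a uniform half-edge has tight size. It follows that the largest component of $\Gamma_{s,0}\setminus\{v_*\}$ has $o(r)$ edges in probability.

\emph{$\bullet$ Adding the leaves.} Build $\Gamma_{s,k+2}$ from $\Gamma_{s,0}$ by Marchal's algorithm. The total weight is at least $(\alpha+1)r$. A component of the complement of $v_*$ has weight at most three times its number of edges. So, with probability tending to 1, the $k+2$ leaves lie in distinct components of $\Gamma_{s,k+2}\setminus\{v_*\}$. On this event, leaves $k+1$ and $k+2$ both have the colour of $v_*$. The probability that they have the same colour is $\E[\sum_iV_i^2]$, which therefore tends to 1. Since $\sum_iV_i^2\le\max_iV_i\le1$, the theorem follows.
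\end{proof}

\subsection{Many points}

Here $\alpha<2$ and $\cT=\cG^0$. We first compute the limit of $k^{2\beta}\E[\sum_iV_i^2]$. We then show that the cells containing the large branch-points account for all of it.

\begin{lem}\label{lem:upper}
As $k\to\infty$, we have $k^{2\beta}\,\E[\sum_iV_i^2]\to\alpha^2\Gamma(1+\beta)/\Gamma(1-\beta)$.
\end{lem}

\begin{proof}
In $\Gamma_{0,k+2}$, call the leaves $1,\dots,k$ \emph{seeds}, and call the other two leaves $x$ and $x'$. We need the probability of the event $\mathcal E$ that $x$ and $x'$ have the same nearest seed. On $\mathcal E$, the whole path between them has one colour.

Each internal vertex of this path carries a \emph{bush}, that is, a non-empty set of planted trees. With the weights \eqref{eq:law}, the exponential generating function of planted trees solves $y=z+f(y)$. So $y=1-(1-\alpha z)^{1/\alpha}$, and bushes have generating function $f'(y)=1-(1-\alpha z)^\beta$. Setting $z=1/\alpha$ defines a probability law on bushes. Under it, the number $\zeta$ of seeds satisfies $\E[t^\zeta]=1-(1-t)^\beta$. The probabilities $\pi_k=\Pp(\zeta=k)$ decrease in $k$, with $\pi_1=\beta$ and $\pi_k\sim\beta k^{-1-\beta}/\Gamma(1-\beta)$.

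Let $\Pp_j$ be the law of a path from $x$ to $x'$ carrying $j\geq0$ independent bushes, with independent $\mathrm{Exp}(1)$ edge-lengths. Let $\Sigma$ be the total number of seeds. Then
\begin{equation}\label{eq:ratio}
\E\Big[\sum_iV_i^2\Big]=\frac{\sum_j\Pp_j(\mathcal E,\Sigma=k)}{\sum_j\Pp_j(\Sigma=k)},\qquad
\sum_j\Pp_j(\Sigma=k)=[t^k](1-t)^{-\beta}\sim\frac{k^{\beta-1}}{\Gamma(\beta)} .
\end{equation}
It suffices to show that the numerator is asymptotic to $\alpha^2\pi_k$.

Call a vertex of the path \emph{good} if its bush is a single edge, shorter than the two adjacent edges of the path. Good vertices have distinct colours, so on $\mathcal E$ there is at most one. The vertices in even positions are good independently, each with probability $\beta/3$. If $\Sigma=k$, some bush has at least $k/j$ seeds. Summing over its position and conditioning on everything outside it, we get
\[
\Pp_j(\mathcal E,\Sigma=k)\le j\,\pi_{\lceil k/j\rceil}\,Ce^{-cj}\le C'j^{2+\beta}e^{-cj}\pi_k .
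\]
By dominated convergence, we may therefore let $k\to\infty$ for each $j$ separately.

Since $(\pi_k)$ is regularly varying, $\Pp_j(\Sigma=k)\sim j\pi_k$. Given $\Sigma=k$, one bush in a uniform position has $k-O(1)$ seeds, and the others are asymptotically independent with their original law. A bush with $m$ seeds divides them into blocks of sizes $m_1,\dots,m_d$, one for each of its trees, with probability proportional to $w_{d+1}\prod_iZ_{0,m_i+1}$. By \eqref{eq:Z}, this is the Chinese restaurant partition with parameters $(1/\alpha,-\beta)$. Its number of singletons tends to infinity with $m$ \cite[Chapter 3]{Pitman}. So the distance from the vertex $v$ of the large bush to its nearest seed tends to 0 in probability.

In the limit, then, $\mathcal E$ holds if and only if each of $x$ and $x'$ is closer to $v$ than to every seed on its own side of $v$. The two sides are independent. So the numerator in \eqref{eq:ratio} is asymptotic to $\Lambda^2\pi_k$, where
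\[
\Lambda=\sum_{j\ge0}\Pp_j(x\text{ is closer to }x'\text{ than to every seed}).
\]
Under $\sum_j\Pp_j$, conditioned on $\Sigma=n$, the tree is $\Gamma_{0,n+2}$. By symmetry between the leaves, the event above then has probability $1/(n+1)$. Hence $\Lambda=\int_0^1(1-t)^{-\beta}dt=\alpha$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $v$ be a branch-point from the list in Theorem~\ref{th:spine}, with local time $N$. For each $\varepsilon>0$, with probability tending to 1 as $k\to\infty$, the cell containing $v$ has mass at least $(N-\varepsilon)k^{-\beta}$.
\end{lem}

\begin{proof}
Condition on the masses $m_j$ of the subtrees $\cT_j$ at $v$. Fix $\rho>1$ and $\delta>0$, and put $\theta=\rho k$. With probability tending to 1, the points $U_1,\dots,U_k$ contain a Poisson sample of intensity $k\mu/2$, and are contained in a Poisson sample $\Pi$ of intensity $\theta\mu$.

The number of $j$ with $km_j\in[1,2]$ tends to infinity. Independently, each of these subtrees contains a point of the smaller sample within distance $\delta\theta^{-\beta}$ of $v$, with probability bounded away from 0. So, with probability tending to 1, some $U_i$ with $i\le k$ is this close to $v$. On these events, the cell of $v$ contains all of the sets
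\[
\{x\in\cT_j:\ d(x,v)+\delta\theta^{-\beta}<d(x,\Pi\cap\cT_j)\}.
\]
Their masses $Y_j\le m_j$ are independent. By scaling, $\E Y_j=m_j\psi_\delta(\theta m_j)$. Here, with $o$ the root of $\cT$ and $U_0$ a further uniform point,
\[
\psi_\delta(u)=\sum_{n\ge0}e^{-u}\frac{u^n}{n!}\,\Pp\Big(d(U_0,o)+\delta u^{-\beta}<\min_{1\le i\le n}d(U_0,U_i)\Big).
\]
This function is lower semicontinuous. As $\delta\downarrow0$ the probability in the sum increases to $1/(n+1)$, because the root is exchangeable with the $U_i$. So $u\psi_\delta(u)$ increases to $1-e^{-u}$.

Fix $A>1$, and let $Y$ be the sum of the $Y_j$ with $1/A<\theta m_j<A$. There are $O(\theta^{1/\alpha})$ terms, each at most $A/\theta$. So $\theta^\beta Y$ has variance $O(\theta^{-1/\alpha})$. By the asymptotics of the $m_j$ in Theorem~\ref{th:spine},
\[
\liminf_{k\to\infty}\E[\theta^\beta Y]\ge\frac{N}{\alpha\Gamma(\beta)}\int_{1/A}^Au\psi_\delta(u)\,u^{-1-1/\alpha}du .
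\]
Since $\int_0^\infty(1-e^{-u})u^{-1-1/\alpha}du=\alpha\Gamma(\beta)$, the right-hand side tends to $N$ as $\delta\to0$ and $A\to\infty$. Finally let $\rho\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:many}]
Put $X_j=k^\beta V_{(j)}$. The points $U_i$ are dense, so any finitely many distinct branch-points eventually lie in distinct cells. The list in Theorem~\ref{th:spine} contains every branch-point. So Lemma~\ref{lem:lower} gives $\Pp(X_j\ge N_j-\varepsilon)\to1$ for all $j$ and $\varepsilon>0$. By Fatou's lemma, $\liminf_k\E[\sum_jX_jN_j]\ge\E[\sum_jN_j^2]$. By Lemma~\ref{lem:upper} and \eqref{eq:N2}, $\E[\sum_jX_j^2]\to\E[\sum_jN_j^2]<\infty$. Expanding the square completes the proof.
\end{proof}

\section{Appendix: Jordan algebras, configuration models and stable trees}\label{sec:app}

\subsection{Jordan algebras}\label{sec:jordan}

We use two classical facts \cite[Chapter II]{FK}. A Jordan algebra is power-associative, meaning that $y^ay^b=y^{a+b}$. Moreover, $P(u)=2M(u)^2-M(u^2)$ satisfies the \emph{fundamental formula} $P(P(x)u)=P(x)P(u)P(x)$.

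The derivative of $\ip{y^{d+1}}{e}=\ip{M(y)^{d+1}e}{e}$ in the direction $v$ is $\sum_{a+b=d}\ip{vy^a}{y^b}=(d+1)\ip{v}{y^d}$. Hence
\begin{equation}\label{eq:T}
T_{d+1}(v,y,\dots,y)=\ip{v}{y^d}.
\end{equation}
In particular $T_1=\ip{\cdot}{e}$, $T_2$ is the scalar product, and $T_{d+1}(e,\cdot,\dots,\cdot)=T_d$. This is why $W_J$ is unchanged by subdividing edges and attaching leaves.

The Jordan identity says that $M(u)$ commutes with $M(u^2)$, and hence with $P(u)$. The directional derivatives of $P$ satisfy
\begin{equation}\label{eq:P}
dP(u)[e]=2M(u),\qquad dP(u)[u]=2P(u),\qquad dP(u)[\sigma u]=P(u)M(\sigma)+M(\sigma)P(u).
\end{equation}
The first two are immediate. For the third, put $x=e+t\sigma/2$ in the fundamental formula, note that $P(x)=\mathrm{Id}+tM(\sigma)+O(t^2)$, and differentiate at $t=0$.

\subsection{Configuration models and condensation}

The following lemma is well known. We include a proof because we need it with no bound on the degrees.

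\begin{lem}\label{lem:conn}
A configuration model with $m$ edges and minimum degree at least 3 is connected with probability tending to 1 as $m\to\infty$, uniformly in the degrees.
\end{lem}

\begin{proof}
If the graph is disconnected, then some set of vertices with total degree $2j\le m$ is matched internally. For a given set this has probability
\[
\prod_{i=1}^j\frac{2i-1}{2m-2j+2i-1}\le\binom mj^{-1}\le\sqrt{8j}\,e^{-m\,\mathrm{ent}(j/m)},
\]
where $\mathrm{ent}(x)=-x\log x-(1-x)\log(1-x)$. Such a set has at most $2j/3$ vertices, out of at most $2m/3$. So there are at most $\exp(\frac{2m}3\mathrm{ent}(j/m))$ such sets. The probability of being disconnected is therefore at most $\sum_{1\le j\le m/2}\sqrt{8j}\,(j/m)^{j/3}$. This tends to 0 by dominated convergence.
\end{proof}

\begin{theorem}[{\cite[Theorem 19.34]{Janson}}]\label{th:cond}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ non-negative integers with $\Pp(\xi_1=j)\sim cj^{-b}$, where $c>0$ and $b>2$. Condition on $\xi_1+\dots+\xi_v=x_v$, where $x_v/v\to x>\E\xi_1$. Then the largest of $\xi_1,\dots,\xi_v$, divided by $v$, tends to $x-\E\xi_1$ in probability. The others, ranked, are within $o(1)$ in total variation of a ranked i.i.d.\ sample of size $v-1$.
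\end{theorem}

\subsection{Branch-points of the stable tree}

The next statement is the fine spinal decomposition \cite{HPW}, applied to the paths from the root to an auxiliary sequence of uniform leaves, together with the description of local times in \cite{Miermont}.

\begin{theorem}\label{th:spine}
For $\alpha<2$, the branch-points of the stable tree can be listed, with repetitions, so that each $v$ in the list has the following property. Let $\cT_1,\cT_2,\dots$ be the components of $\cT\setminus\{v\}$ other than the two which meet the corresponding path. Given their masses $m_1\ge m_2\ge\cdots$, they are independent stable trees rooted at $v$, with measures multiplied by $m_j$ and distances by $m_j^\beta$. If $N$ is the local time of $v$, then almost surely
\[
\varepsilon^{1/\alpha}\#\{j:m_j>\varepsilon\}\underset{\varepsilon\to0}\longrightarrow N/\Gamma(\beta).
\]
\end{theorem}

The jumps of the normalised excursion have the same law as those of the stable bridge \cite{Chaumont}. The L\'evy measure is $\alpha(\alpha-1)x^{-1-\alpha}dx/\Gamma(2-\alpha)$. Let $\mathrm p$ be the density of the process at time 1. On $(0,\infty)$, the function $x\mapsto\alpha\,\mathrm p(-x)$ is the Mittag-Leffler density of index $1/\alpha$. It has moments $\Gamma(1+r)/\Gamma(1+r/\alpha)$ for $r>-1$, and value $1/\Gamma(\beta)$ at 0. Hence
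\begin{equation}\label{eq:N2}
\E\Big[\sum_jN_j^2\Big]=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\int_0^\infty x^{1-\alpha}\,\frac{\mathrm p(-x)}{\mathrm p(0)}\,dx=\frac{\alpha(\alpha-1)\Gamma(\beta)}{\Gamma(1/\alpha)}=\frac{\alpha^2\,\Gamma(1+\beta)}{\Gamma(1-\beta)} .
\end{equation}

\end{document}
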